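\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[height=22.5cm,width=15cm]{geometry}
\newcommand{\A}{\tilde{\mathcal{A}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\parag}[1]{\paragraph{\sc #1.}}
\newcommand{\fin}{\hfill$\blacksquare$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Vanishing periods, monogenic (a,b)-modules\\ and cyclicity.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract.}
We determine when the number of real zeros of the vanishing periods of a form $\omega$ at an isolated singularity $f$ stays bounded under all analytic deformations of $f$ and $\omega$. This happens exactly when the (a,b)-module generated by $\omega$ has rank equal to the Milnor number $\mu$. If $-\Lambda$ is the smallest root of its Bernstein polynomial, the best bound is then between $\Lambda-n-2$ and $C_n\mu^4(\Lambda+\mu)$, where $n+1$ is the number of variables. For a generic form it is at most $C_n\mu^5$. No degree enters, and the bound does not depend on the deformation.

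\bigskip
\noindent AMS Classification: 32S25, 32S40, 34C07, 34C08.

\smallskip
\noindent Key words: vanishing periods, (a,b)-modules, frescos, Bernstein polynomial, cyclicity, infinitesimal Hilbert problem.

\tableofcontents

\section{Introduction}

We count the real zeros of the integrals
$$ t\mapsto I_\gamma(t)=\int_{\gamma_t}\frac{\omega_u}{df_u} $$
attached to the following data.
\begin{enumerate}
\item A germ $f:(\C^{n+1},0)\to(\C,0)$, $n\geq1$, with an isolated critical point of Milnor number $\mu$, and a germ $\omega$ of holomorphic $(n+1)$-form. Both have real Taylor coefficients.
\item A {\bf deformation} $(f_u,\omega_u)$ of $(f,\omega)$. This is a holomorphic family with real Taylor coefficients, depending on any finite number of parameters $u$.
\end{enumerate}
Here $(\gamma_t)$ is a horizontal family of $n$-cycles, with complex coefficients, in the fibres of $f_u$ inside a Milnor ball of $f$. We call $I_\gamma$ a {\bf period} of $\omega_u$. We write $S_u$ for the set of critical values of $f_u$ in that ball.

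\begin{defn}
The {\bf cyclicity} of the deformation is the least $Z\leq\infty$ with the following property, for some $\eta>0$ and all small real $u$. Choose on each component of $(-\eta,\eta)\setminus S_u$ a period of $\omega_u$ that is not identically zero. Then these periods have at most $Z$ zeros in total, counted with multiplicity. The {\bf absolute cyclicity} $\Cyc(f,\omega)$ is the supremum of the cyclicities of all deformations.
\end{defn}

For $u=0$ the periods are governed by the (a,b)-module generated by $\omega$ in the Brieskorn module of $f$. Barlet introduced it in [B.09] and later called it the {\bf fresco} of $\omega$. We denote its rank by $r$ and its Bernstein polynomial by $\prod_{j=1}^r(x+\lambda_j)$. The $\lambda_j$ are positive rational numbers, and we put
$$ \sigma:=\lambda_1+\dots+\lambda_r,\qquad \Lambda:=\max_j\lambda_j .$$
In [B.09] this polynomial locates the exponents of the periods at $t=0$, without integral shifts. We show that it also controls their oscillation in every deformation.

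\begin{thm}\label{Main}
The absolute cyclicity is finite if and only if $r=\mu$. In that case
$$ \Lambda-n-2\ \leq\ \Cyc(f,\omega)\ \leq\ C_n\,\mu^3(\sigma+\mu^2)\ \leq\ C_n\,\mu^4(\Lambda+\mu),$$
where $C_n$ depends only on $n$.
\end{thm}

The upper bound is the case $r=\mu$ of the next statement. We say that a deformation {\bf preserves the rank} if, for all small real $u$, the periods of $\omega_u$ span a space of dimension at most $r$. This is automatic when $r=\mu$.

\begin{thm}\label{Rank}
A deformation which preserves the rank has cyclicity at most $C_n\,\mu^2\,r\,(\sigma+r\mu)$.
\end{thm}

This is a local form of Arnold's infinitesimal Hilbert problem [A.04]. The finiteness theorems of Varchenko [V.84] and Khovanskii [K.84] give a bound for a fixed family, and that bound depends on the family. For polynomial data in the plane, Binyamini, Novikov and Yakovenko [BNY.10] gave an explicit bound in terms of the degrees, and the recent preprint [P.26] gives a polynomial one. These bounds grow with the degrees, so they do not bound a supremum over all analytic deformations. Bounds in terms of the first non-zero term of an expansion are classical at a centre and at a saddle loop [R.86]. To my knowledge the finiteness in Theorem \ref{Main} is new for a general singularity, even in the plane.

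\smallskip

Let us describe the proof. We measure the successive Wronskians of the periods in a Hodge norm. After an explicit correction their logarithms become subharmonic on the whole disc, critical values included (Proposition \ref{Potential}). On a fixed circle they converge to the Wronskians of the fresco, whose growth is given by the Bernstein polynomial. The three circles inequality carries this information to every smaller scale. This bounds the number of zeros in any disc which keeps away from the critical values (Theorem \ref{Disc}). The rest of the real axis lies in $O(\mu)$ annuli, where we use the monodromy.

The tools are borrowed. Wronskians were used for multiplicities of Abelian integrals by Marde\v{s}i\'c [Ma.91]. The Schwarz lemma for Hodge structures goes back to Griffiths and Schmid [GS.69]. The complex Rolle inequality is due to Voorhoeve [Vo.76]; see also [KY.96]. The treatment of annuli is Petrov's argument [Pe.86], in the form of [RY.96]. I do not claim that these tools are disjoint from those of [P.26].

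Throughout, $C$ denotes constants which depend only on $n$.

\section{The fresco of a form.}

\subsection{Preamble.}

Fix a Milnor ball $B$ and a small disc $D=\{|t|<\eta_0\}$. For small $u$, the map $f_u$ is a fibration over $\Omega_u:=D\setminus S_u$. Let $\mu_s$ be the sum of the Milnor numbers of the critical points over $s\in S_u$. Then $\sum_s\mu_s=\mu$, and $S_u$ tends to $\{0\}$ with $u$.

The $n$-th homology groups of the fibres form a local system $H_u$ of rank $\mu$, with integral monodromy. The class of $\omega_u/df_u$ is a holomorphic section $\varphi_u$ of the dual bundle, and $I_\gamma=\langle\varphi_u,\gamma\rangle$. For real $u$, the set $S_u$ is stable under conjugation, and $\overline{I(\bar t)}$ is a period whenever $I$ is one.

We use two standard facts for $u=0$; see [Br.70], [M.74] and [H.02].
\begin{itemize}
\item[(F1)] The Brieskorn module embeds in the space of asymptotic expansions of sections of $H_0^*$. There $a$ is multiplication by $t$, $b$ is the primitive without constant term, and all exponents are rational and $>-1$.
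\item[(F2)] Every section of moderate growth whose exponents are $>n-1$ is the class of some $\omega'/df$.
\end{itemize}
By (F2), classes of forms include a Jordan basis $e_1,\dots,e_\mu$ of sections with
\begin{equation}\label{jordan}
t\partial_te_j=\alpha_je_j+\epsilon_je_{j-1},\qquad \alpha_j\in(n-1,n],\quad \epsilon_j\in\{0,1\},\quad\epsilon_1=0 .
\end{equation}

\subsection{The differential equation.}

The fresco is $F:=\A.[\omega]$, where $\A$ is the $b$-adic completion of the algebra generated by $a$ and $b$. Put $\vartheta:=b^{-1}a=\partial_t\circ t$ and let $F^\sharp$ be the saturation of $F$ by $\vartheta$. The Bernstein polynomial is the characteristic polynomial of $-\vartheta$ on $F^\sharp/bF^\sharp$. We assume $r\geq1$, except in Section \ref{lower}.

\begin{lemma}\label{ODE}
The periods of $\omega$ are the solutions of a Fuchsian equation of order $r$ with exponents $\lambda_j-1$ at $t=0$. The Wronskian of a basis of periods is $t^{\sigma-r(r+1)/2}$ times a unit.
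\end{lemma}

\parag{Proof} We have $a=b\vartheta$ and $\vartheta b=b(\vartheta+1)$. So $F^\sharp/bF^\sharp$ is cyclic under $\vartheta$, with basis $\vartheta^j\varphi_0$, $0\leq j<r$, as in [B.09]. The eigenvalues $\lambda_j+k$ of $\vartheta$ on $b^kF^\sharp/b^{k+1}F^\sharp$ are non-zero. Hence $a^kF^\sharp=b^kF^\sharp$ for all $k$, and the same elements form a basis of $F^\sharp$ over $\C[[t]]$. Therefore
$$\vartheta^r\varphi_0=\sum_{j<r}c_j(t)\,\vartheta^j\varphi_0,\qquad x^r-\sum_{j<r}c_j(0)x^j=\prod_j(x-\lambda_j).$$
The $c_j$ converge by Cramer's rule. The $\vartheta^j\varphi_0$, $j<r$, are independent, so the periods span a space of dimension $r$. This is the whole space of solutions. The last assertion is Abel's formula. \fin

\subsection{Behaviour at a critical value.}

For $k\geq1$ put
$$ {\bf w}_k:=\varphi_u\wedge\varphi_u'\wedge\dots\wedge\varphi_u^{(k-1)} .$$
This is a holomorphic section of $\bigwedge^kH_u^*$. Its coordinates in a flat basis are Wronskians of $k$ periods.

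\begin{lemma}\label{Pole}
Let $s\in S_u$. In any sector with vertex $s$, every period satisfies $I^{(j)}=O(|t-s|^{-1-j})$, and the coordinates of ${\bf w}_k$ are $O(|t-s|^{-k\mu_s})$.
\end{lemma}

\parag{Proof} Write $\omega_u=d\xi$ on $B$, so that $I_\gamma=\frac{d}{dt}\int_\gamma\xi$. The integral $\int_\gamma\xi$ is bounded in sectors by the regularity and positivity theorems [Br.70], [M.74]. Malgrange's proof of positivity uses only Stokes' formula, and applies to every cycle of the fibre. Cauchy's inequalities give the first assertion.

Let $M_i$ be the local Milnor fibres at the critical points over $s$. The space $\bigoplus_iH_n(M_i,\partial M_i)$ has dimension $\mu_s$. A class in the kernel of the map from $H_{u,t}$ to this space is represented outside the $M_i$. There the fibration is trivial across $s$, so its period is holomorphic at $s$. In a basis adapted to this kernel, each Wronskian of order $k$ has at most $\mu_s$ singular columns. The entries of these columns are $O(|t-s|^{-k})$. \fin

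\section{The Wronskian theorem.}

Let $\rho\,|dt|$ be the hyperbolic metric of $\Omega_u$, of curvature $-1$, so that $\Delta\log\rho=\rho^2$. Put $K:=n+1$.

\subsection{A norm on the vanishing homology.}

\begin{lemma}\label{Norm}
After shrinking $D$, there are Hermitian norms on the spaces $H_{u,t}$, continuous in $(u,t)$, such that $\big|d\log\|\gamma\|\big|\leq K\rho\,|dt|$ for every non-zero flat section $\gamma$.
\end{lemma}

\parag{Proof} We use the following result of Scherk [S.80]. For $d$ large, $f$ is right equivalent to a polynomial $P$ of degree $d$ such that the projective hypersurface $P=0$ is singular only at the origin, and the $n$-th cohomology of a nearby projective fibre surjects onto that of the Milnor fibre.

The deformation $f_u$ is induced from a versal unfolding of $P$ by monomials of degree at most $d$. For small $(u,t)$ the corresponding projective hypersurface is smooth exactly when $t\notin S_u$. So $H_u$ is a local subsystem of a polarized variation of Hodge structure of weight $n$ on $\Omega_u$. We restrict the Hodge norm.

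The usual estimate on this norm depends on the rank of the variation, which is large here. We check that it can be made independent of the rank. Pull back to the unit disc, with coordinate $z$. Let $\theta_p:H^{p,n-p}\to H^{p-1,n-p+1}$ be the Higgs field evaluated on $\partial_z$, and $s_p$ its operator norm. Put $s_0=s_{n+1}=0$ and $c_p:=p(n+1-p)$. For $R<1$ let $g:=R^2/(R^2-|z|^2)^2$, so that $\partial_z\partial_{\bar z}\log g=2g$.

Let $q$ be the maximum of $s_p^2/(c_pg)$ over $1\leq p\leq n$ and $|z|<R$. Suppose $q>0$, and let it be attained at $(p,z_0)$. Choose holomorphic sections $e$ of $H^{p,n-p}$ and $\ell$ of $(H^{p-1,n-p+1})^*$ which at $z_0$ have norm $1$, have zero covariant derivative, and satisfy $|\ell(\theta_pe)|=s_p$. Griffiths' curvature formula gives, at $z_0$,
$$-\partial_z\partial_{\bar z}\log\|e\|^2\geq s_p^2-s_{p+1}^2,\qquad -\partial_z\partial_{\bar z}\log\|\ell\|^2\geq s_p^2-s_{p-1}^2 .$$
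The function $\log\big(|\ell(\theta_pe)|^2/(\|e\|^2\|\ell\|^2g)\big)$ has a local maximum at $z_0$. Hence
$$2g\ \geq\ 2s_p^2-s_{p-1}^2-s_{p+1}^2\ \geq\ qg\,(2c_p-c_{p-1}-c_{p+1})=2qg .$$
So $q\leq1$. Letting $R\to1$ we get $s_p\leq K/\big(2(1-|z|^2)\big)$. For a flat section, $|d\log\|\gamma\||\leq2\max_ps_p\,|dz|$, and the lemma follows. \fin

\bigskip

Thus the norms induced on $\bigwedge^kH_u^*$ at two points at hyperbolic distance $d$ differ, after parallel transport, by a factor at most $e^{kKd}$. In a sector at $s\in S_u$, the norm of a flat section and its inverse are bounded by a power of $|\log|t-s||$.

\subsection{Subharmonic potentials.}

Put $v_k(t):=\log\|{\bf w}_k(t)\|_t$, where the norm is taken at the point $t$. By Lemma \ref{ODE} and continuity, ${\bf w}_k\not\equiv0$ for $k\leq r$ and small $u$.

\begin{prop}\label{Potential}
For $1\leq k\leq r$ there are a subharmonic function $U_k$ on $D$ and a smooth function $R_k$ on $\Omega_u$ such that, on $\Omega_u$,
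$$ v_k+R_k\leq U_k\leq v_k+R_k+kK,\qquad |\nabla R_k(t)|\leq\frac{Ck\mu}{\operatorname{dist}(t,\partial\Omega_u)} .$$
\end{prop}

\parag{Proof} On the universal cover of $\Omega_u$, with hyperbolic distance $d$, put
$$\tilde v_k(t):=\sup_z\big(\log\|{\bf w}_k(t)\|_z-2kK\,d(t,z)^2\big).$$
This function descends to $\Omega_u$, and $v_k\leq\tilde v_k\leq v_k+kK/8$. Points with $d(t,z)>1/2$ do not contribute. So locally the supremum runs over a compact set of points $z$ with $d(t,z)\leq1$.

For fixed $z$, the function $\log\|{\bf w}_k(t)\|_z$ is subharmonic. The hyperbolic Laplacian of $d(\cdot,z)^2$ is $2+2d\coth d$, which is at most $5$ for $d\leq1$. Hence $\tilde v_k+10kK\log\rho$ is subharmonic on $\Omega_u$. Define
$$R_k:=10kK\log\rho+\sum_{s\in S_u}(k\mu_s+10kK+1)\log|t-s|,\qquad U_k:=\tilde v_k+R_k .$$
Near $s\in S_u$ we have $\rho\leq2/|t-s|$. With Lemma \ref{Pole}, this shows that $U_k$ tends to $-\infty$ at $s$. So $U_k$ is subharmonic on $D$.

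It remains to bound $\nabla\log\rho$ at a point $t$ at distance $\delta$ from $\partial\Omega_u$. Let $h$ be a local inverse of the universal covering by the unit disc, with $h(t)=0$. It is univalent on the disc of centre $t$ and radius $\delta$. Bieberbach's inequality gives $|\nabla\log\rho(t)|=|h''(t)/h'(t)|\leq4/\delta$. \fin

\bigskip

The Bernstein polynomial enters in the next lemma. Put
$$ m:=r(\sigma+r\mu).$$

\begin{lemma}\label{Doubling}
There is $\eta\in(0,\eta_0/2)$ such that, for all small $u$, the numbers
$$d_k:=\max_{|t|\leq\eta}U_k-\max_{|t|\leq\eta/8}U_k$$
satisfy $d_1+\dots+d_r\leq Cm$.
\end{lemma}

\parag{Proof} First take $u=0$. Expand the Wronskian of a basis of periods along its first $k$ rows. By Lemmas \ref{ODE} and \ref{Pole}, some minor of these rows is at least a constant times $|t|^{\sigma-k(k+1)/2}$ in absolute value. Hence $M(\varrho):=\sum_{k\leq r}\max_{|t|=\varrho}v_k$ satisfies
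$$M(\varrho)\geq(r\sigma+o(1))\log\varrho\qquad(\varrho\to0).$$
So there are arbitrarily small $\eta$ with $M(\eta)-M(\eta/8)\leq(r\sigma+1)\log8$. Fix one.

For small $u$ the set $S_u$ lies in $|t|<\eta/1000$. By continuity the last inequality persists with $r\sigma+2$ in place of $r\sigma+1$. On the annulus $\eta/8\leq|t|\leq\eta$ the function $R_k$ oscillates by at most $Ck\mu$. The maximum principle and Proposition \ref{Potential} conclude the proof. \fin

\subsection{Zeros in a disc.}

We keep this $\eta$, and we take $u$ small enough that Lemma \ref{Doubling} holds and $S_u\subset\{|t|<\eta/1000\}$. We call a disc $\Delta$ {\bf admissible} if the concentric disc $16\Delta$ lies in $\{|t|<\eta/4\}\setminus S_u$.

\begin{thm}\label{Disc}
Assume that the periods of $\omega_u$ span a space of dimension at most $r$. Let $\Delta$ be admissible and let $I\not\equiv0$ be a period. Then $I$ has at most $Cm$ zeros in $\Delta$. Along any circular arc in $\Delta$ free of zeros, the increment of $\arg I$ is at most $Cm$ in absolute value.
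\end{thm}

For a segment without zeros or poles of $g$, let $V(g)$ be the total variation of $\arg g$ along it. We need two classical estimates.

\begin{lemma}\label{Variation}
\begin{enumerate}
\item[i)] Let $g$ be holomorphic near the closure of $4\Delta$, and suppose $\max_{4\Delta}|g|\leq e^\beta|g(x)|\neq0$ for some $x\in\Delta$. Then $V(g)\leq C\beta$ on every segment in $2\Delta$ free of zeros.
\item[ii)] If $g$ and $g'$ have no zero or pole on a segment, then $V(g)\leq V(g')+\pi$.
\end{enumerate}
\end{lemma}

\parag{Proof} i) We may suppose that $\Delta$ has radius $1$. By Jensen's formula, $g$ has at most $C\beta$ zeros $z_i$ in $3\Delta$. Write $g=h\prod(t-z_i)$. Each linear factor contributes at most $\pi$ to $V(g)$. The function $\log\max_{4\Delta}|h|-\log|h|$ is non-negative and harmonic on $3\Delta$, and is at most $C\beta$ at $x$. By Harnack's inequality, $|h'/h|\leq C\beta$ on $2\Delta$.

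ii) $V(g)$ is the integral over $\phi\in[0,\pi]$ of the number of zeros of $\operatorname{Im}(e^{-i\phi}g)$ on the segment. Apply Rolle's theorem to each of these functions. \fin

\parag{Proof of Theorem \ref{Disc}} Let $t_0$ be the centre of $\Delta$ and $\varrho$ its radius. Let $\mathcal M_k(\varrho')$ be the maximum of $U_k$ on $|t-t_0|\leq\varrho'$. This is a convex increasing function of $\log\varrho'$, so
$$\mathcal M_k(4\varrho)-\mathcal M_k(\varrho)\leq2\big(\mathcal M_k(3\eta/4)-\mathcal M_k(3\eta/8)\big)\leq2d_k .$$
Apply the mean value inequality on the disc of radius $2\varrho$ centred at a point where $\mathcal M_k(\varrho)$ is attained. It shows that the mean of $\mathcal M_k(4\varrho)-U_k$ over $\Delta$ is at most $8d_k$. By Lemma \ref{Doubling} there is therefore a point $x\in\Delta$ with
$$\sum_{k\leq r}\big(\max_{4\Delta}U_k-U_k(x)\big)\leq Cm .$$

Now trivialize $H_u$ on $16\Delta$ and use the constant norm $\|\cdot\|_{t_0}$. On $4\Delta$ the function $U_k-\log\|{\bf w}_k\|_{t_0}$ oscillates by at most $Ck\mu$. Hence
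\begin{equation}\label{good}
\sum_{k\leq r}\log\frac{\max_{4\Delta}\|{\bf w}_k\|_{t_0}}{\|{\bf w}_k(x)\|_{t_0}}\leq Cm .
\end{equation}
Apply the Gram--Schmidt process to $\varphi_u(x),\dots,\varphi_u^{(r-1)}(x)$. Let $I_1,\dots,I_r$ be the coordinates of $\varphi_u$ along the resulting orthonormal vectors. They are periods. Put $W_0:=1$ and $W_k:=\Wr(I_1,\dots,I_k)$. Then $|W_k|\leq\|{\bf w}_k\|_{t_0}$, with equality at $x$. By (\ref{good}) and Lemma \ref{Variation} i),
$$\sum_{k\leq r}V(W_k)\leq Cm$$
on every segment in $2\Delta$ which avoids the zeros of the $W_k$.

Since $W_r\not\equiv0$, the hypothesis shows that $I$ is a linear combination of the $I_j$. Put $g_k:=W_k/W_{k-1}$ and $y_k:=\Wr(I_1,\dots,I_k,I)/W_k$. Then $y_0=I$ and $y_r=0$, and Jacobi's identity for Wronskians reads
$$ y_k=g_k\,(y_{k-1}/g_k)' .$$
Take a segment which also avoids the zeros of those $y_k$ that are not identically zero. If $y_k\not\equiv0$, Lemma \ref{Variation} ii) gives $V(y_{k-1})\leq V(y_k)+2V(g_k)+\pi$. At the first index with $y_k\equiv0$ we have $V(y_{k-1})=V(g_k)$. Summing,
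$$V(I)\leq4\sum_kV(W_k)+\pi r\leq Cm .$$
By continuity this holds on every segment in $2\Delta$ free of zeros of $I$.

The argument principle on a square lying between $\Delta$ and $2\Delta$ now bounds the number of zeros. For the last assertion, replace the arc by a path made of two segments in $\Delta$. This changes the increment by at most a constant times the number of zeros in $\Delta$. \fin

\section{The cyclicity theorem.}

In the next two subsections the deformation preserves the rank, and $u$ is small and real.

\subsection{Annuli.}

\begin{prop}\label{Annulus}
Let $c\in\R$ and $0<\varrho_1<\varrho_2$. Assume that the annulus $\varrho_1/20\leq|t-c|\leq20\varrho_2$ lies in $\{|t|<\eta/4\}\setminus S_u$. Then a non-zero period has at most $C\mu m$ zeros on each of the two real segments $\varrho_1\leq\pm(t-c)\leq\varrho_2$.
\end{prop}

\parag{Proof} Put $L:=\log(\varrho_2/\varrho_1)$. The segment is covered by $C(1+L)$ admissible discs. So Theorem \ref{Disc} settles the case $L\leq200K\mu$.

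Suppose $L>200K\mu$. The core circle of the annulus has hyperbolic length at most $2\pi^2/L$. By Lemma \ref{Norm}, each eigenvalue of the monodromy of $H_u$ along it has modulus at most $e^{2\pi^2K/L}<2^{1/(4\mu)}$. This monodromy is an invertible integral matrix of size $\mu$. Dimitrov's theorem [D.19] says that a non-zero algebraic integer of degree $\nu$, all of whose conjugates have modulus less than $2^{1/(4\nu)}$, is a root of unity. So all the eigenvalues have modulus $1$.

Write $t=c\pm e^z$ and regard the periods as functions of $z$. The real and imaginary parts of a period on the real axis are again periods. So we may assume that our period $J_0$ is real for real $z$. Let $T$ be the operator $J(z)\mapsto J(z+2\pi i)$ on the space of periods, and let $e^{i\phi_1},\dots,e^{i\phi_r}$ be its eigenvalues. Define
$$J_k:=\frac1{2i}\big(e^{-i\phi_k}T-e^{i\phi_k}T^{-1}\big)J_{k-1}.$$
For real $z$ we have $J_k(z)=\operatorname{Im}\big(e^{-i\phi_k}J_{k-1}(z+2\pi i)\big)$, so each $J_k$ is a real period. By the Cayley--Hamilton theorem, $J_r=0$.

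Consider the rectangle $\log\varrho_1\leq\operatorname{Re}z\leq\log\varrho_2$, $|\operatorname{Im}z|\leq2\pi$. Widen it slightly, so that no non-zero $J_k$ vanishes on its vertical sides. Let $Z_k$ be the number of zeros of $J_k$ on its real segment, with $Z_k=0$ if $J_k\equiv0$.

Suppose $J_{k-1}\not\equiv0$. Apply the argument principle to it, indenting the contour inwards at its zeros on the horizontal sides.
\begin{itemize}
\item The vertical sides are covered by boundedly many admissible discs. By Theorem \ref{Disc} they contribute at most $Cm$.
\item On the upper side, each indentation contributes at most $-\pi$ in the limit. A piece between indentations contributes at most $\pi(\nu+1)$, where $\nu$ is the number of zeros of $J_k$ inside the corresponding real interval. It contributes $0$ if $J_k\equiv0$. So the upper side contributes at most $\pi(Z_k+1)$.
\item By symmetry the same holds for the lower side.
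\end{itemize}
Hence $Z_{k-1}\leq Z_k+Cm$, and $Z_0\leq Crm\leq C\mu m$. \fin

\subsection{Proof of Theorem \ref{Rank}.}

We count the zeros on $(-\eta',\eta')\setminus S_u$, where $\eta':=\eta/1000$. For real $t$ let $\delta(t)$ be the distance from $t$ to $S_u$. Let $s(t)$ be a nearest point of $S_u$ in the closed upper half-plane. The interval splits into at most $2\mu$ {\bf pieces}, on each of which $s(t)=s$ is constant and $\delta$ is monotone.

We measure lengths by $dt/\delta(t)$. The disc of centre $t$ and radius $\delta(t)/20$ is admissible. So an interval of length $\ell$ is covered by $C(1+\ell)$ admissible discs.

Call $t$ {\bf thick} if some $s'\in S_u$ satisfies
$$\delta(t)/100\leq|s'-s(t)|\leq100\,\delta(t),$$
and {\bf thin} otherwise.

\parag{The thick set has length at most $C\mu$} It is empty if $S_u$ is a single point. Otherwise let $\rho_1$ be the hyperbolic density of $\C\setminus S_u$, whose total area is $2\pi(\#S_u-1)$. Let $t$ be thick. Comparison with $\C\setminus\{s,s'\}$ gives $\rho_1\geq1/(C\delta(t))$ on the disc $|z-t|<\delta(t)/2$. So this disc has area at least $1/C$. For a given $z$, the set of real $t$ with $|z-t|<\delta(t)/2$ has length at most $C$. Fubini's theorem gives the claim.

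\parag{There are at most $C\mu$ thick and thin intervals} In a piece, the thick set is defined by the condition that $\log\delta$ lies in a union of intervals of length $2\log100$. Moreover $|d\log\delta|\leq dt/\delta$. So a thick component which does not reach an end of its piece has length at least $2\log100$. The previous claim bounds the number of these components.

\parag{Conclusion} The thick set is covered by $C\mu$ admissible discs. By Theorem \ref{Disc} it carries at most $C\mu m$ zeros.

Let $t$ be thin, and put $s=s(t)$ and $c=\operatorname{Re}s$. Since $\bar s\in S_u$, we have $|\operatorname{Im}s|<\delta(t)/200$. Every point of $S_u$ is at distance less than $\delta(t)/100$ or more than $100\,\delta(t)$ from $s$. Hence the annulus
$$|t-c|/20\leq|z-c|\leq20\,|t-c|$$
does not meet $S_u$. So Proposition \ref{Annulus} applies to every compact subinterval of a thin interval in a piece. Each thin interval therefore carries at most $C\mu m$ zeros.

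The total is at most $C\mu^2m=C\mu^2r(\sigma+r\mu)$. \fin

\subsection{The lower bound and the proof of Theorem \ref{Main}.}\label{lower}

The upper bound is Theorem \ref{Rank} with $r=\mu$, together with $\sigma\leq\mu\Lambda$. For the other assertions we keep $f$ fixed and work on $t>0$.

Complex conjugation defines a real structure on the cycles. A real form has real periods on real cycles. We choose a non-zero real cycle $\gamma$, with period $I$ for $\omega$, and an integer $q\geq0$ as follows.
\begin{itemize}
\item If $r<\mu$, Lemma \ref{ODE} (or, for $r=0$, the vanishing of $\varphi_0$) lets us take $I\equiv0$. We let $q$ be arbitrary.
\item If $r=\mu$, the equation of Lemma \ref{ODE} has a solution $t^{\Lambda-1}(1+O(t))$, and we let $I$ be its real part. We let $q$ be the largest integer less than $\Lambda-n-1$. There is nothing to prove if $q<0$.
\end{itemize}
Some section $e_j$ in (\ref{jordan}) pairs non-trivially with $\gamma$. Taking a real or imaginary part, we get a real form $\omega'$ whose period $I'$ on $\gamma$ is at least a constant times $t^n$ in absolute value near $0$. In both cases $I/I'=o(t^q)$.

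Consider the deformation $\omega+p(f)\,\omega'$, whose parameters are the coefficients of a polynomial $p$ of degree at most $q$. Its period on $\gamma$ is $I+pI'$. Take $p(t)=\varepsilon\prod_{i=1}^q(t-i\tau)$, with $\varepsilon>0$ small and then $\tau>0$ much smaller. The function $p+I/I'$ has alternating signs at the points $(i+\frac12)\tau$, $0\leq i\leq q$. So the cyclicity is at least $q$. This gives $\Cyc(f,\omega)=\infty$ when $r<\mu$, and $\Cyc(f,\omega)\geq\Lambda-n-2$ when $r=\mu$. \fin

\section{Computation of examples.}

\subsection{A generic form.}

\begin{prop}
For every $f$ there are an integer $N$ and a non-empty Zariski open set of $N$-jets of forms on which $r=\mu$ and $\sigma\leq\mu(n+1)+\mu(\mu-1)/2$. For a real form with such a jet, $\Cyc(f,\omega)\leq C_n\mu^5$.
\end{prop}

\parag{Proof} By (F2) there is a complex form whose class is $\varphi_0=\sum_jt^{j-1}e_j$. By (\ref{jordan}),
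$$(t\partial_t)^i\varphi_0=\sum_jt^{j-1}\big((\alpha_j+j-1)^i+O(t)\big)e_j .$$
The numbers $\alpha_j+j-1$ are distinct, so their Vandermonde determinant is non-zero. Hence $r=\mu$, and Lemma \ref{ODE} gives $\sigma=\sum_j(\alpha_j+j)$.

For an arbitrary form, consider the determinant of the $(t\partial_t)^i\varphi_0$, $0\leq i<\mu$, in the basis $(e_j)$. Its coefficient of $t^{\mu(\mu-1)/2}$ is a polynomial in a finite jet of the form, and we have just seen that this polynomial is non-zero. Where it does not vanish, $r=\mu$ and $\sigma$ is at most the value above. Now apply Theorem \ref{Main}. \fin

\subsection{The case of $x^p+y^q$.}

Let $p,q\geq2$ be coprime, so that $\mu=(p-1)(q-1)$. For $0<i<p$ and $0<j<q$ put $\omega_{ij}:=x^{i-1}y^{j-1}dx\wedge dy$ and $\alpha_{ij}:=i/p+j/q$. The periods of $\omega_{ij}$ are $c_{ij}(\gamma)\,t^{\alpha_{ij}-1}$. The $c_{ij}$ form a basis of the linear forms on cycles, and the $\alpha_{ij}$ are distinct modulo $\mathbb Z$.

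For $k\geq1$ the form $\omega:=f^k\sum\omega_{ij}$ therefore has a fresco of rank $\mu$, with Bernstein polynomial $\prod(x+k+\alpha_{ij})$. We claim that
$$ (k-1)\,\mu\ \leq\ \Cyc(f,\omega)\ \leq\ C\mu^4(k+\mu).$$
The upper bound is Theorem \ref{Main}. For the lower bound take $\gamma$ with all $c_{ij}(\gamma)=1$. The periods of the forms $f^l\omega_{ij}$, $0\leq l\leq k-2$, are $(k-1)\mu$ distinct powers of $t$, all of lower order than the period of $\omega$. Add them in order of decreasing exponent, with alternating signs and rapidly decreasing coefficients. Each one creates a new sign change near $0$.

So the coefficient of $\Lambda$ in the upper bound of Theorem \ref{Main} must grow with $\mu$.

\subsection{Planar Hamiltonian systems.}

Let $n=1$, and consider the equation $df_u+\varepsilon\xi_u=0$ near a critical point of $f$, where $\xi_u$ is a real analytic family of $1$-forms. The first order term of the displacement along a family of ovals is $A(t)=\int_{\gamma_t}\xi_u$. Its derivative is a period of $d\xi_u$.

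Suppose that the fresco of $d\xi_0$ has rank $\mu$. An oval is non-zero in homology, since the area form has a non-zero period on it. Hence $A'\not\equiv0$ for small $u$. By Rolle's theorem, $A$ has at most $\Cyc(f,d\xi_0)+2\mu+1$ distinct zeros near $t=0$ on each family of ovals in the Milnor ball. This bound is the same for all unfoldings of the Hamiltonian and of the perturbation.

\subsection{Final comment.}

For a fixed singularity, Theorem \ref{Main} gives the exact order of growth of the cyclicity in $\Lambda$. It does not give the order of growth in $\mu$: the coefficient of $\Lambda$ is only shown to lie between $\mu$ and $C\mu^4$, and I do not expect $\mu^4$ to be optimal. Theorem \ref{Disc} holds for complex zeros, but the passage through annuli uses the reality of the data. Finally, these results count zeros of periods. They say nothing about limit cycles born close to a separatrix which are not detected by $A$.

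\section{References.}

\begin{itemize}
\item{[A.04]} Arnold, V. I. {\it Arnold's problems}, Springer (2004), Problems 1978-6 and 1979-16.

\item{[B.09]} Barlet, D. {\it P\'eriodes \'evanescentes et (a,b)-modules monog\`enes}, arXiv preprint, January 2009.

\item{[BNY.10]} Binyamini, G., Novikov, D. and Yakovenko, S. {\it On the number of zeros of Abelian integrals}, Invent. Math. 181 (2010), p. 227--289.

\item{[Br.70]} Brieskorn, E. {\it Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen}, Manuscripta Math. 2 (1970), p. 103--161.

\item{[D.19]} Dimitrov, V. {\it A proof of the Schinzel--Zassenhaus conjecture on polynomials}, arXiv:1912.12545.

\item{[GS.69]} Griffiths, P. and Schmid, W. {\it Locally homogeneous complex manifolds}, Acta Math. 123 (1969), p. 253--302.

\item{[H.02]} Hertling, C. {\it Frobenius manifolds and moduli spaces for singularities}, Cambridge Tracts in Math. 151 (2002), Chapter 10.

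\item{[K.84]} Khovanskii, A. {\it Real analytic varieties with the finiteness property and complex Abelian integrals}, Funct. Anal. Appl. 18 (1984), p. 119--127.

\item{[KY.96]} Khovanskii, A. and Yakovenko, S. {\it Generalized Rolle theorem in $\R^n$ and $\C$}, J. Dynam. Control Systems 2 (1996), p. 103--123.

\item{[M.74]} Malgrange, B. {\it Int\'egrales asymptotiques et monodromie}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), p. 405--430.

\item{[Ma.91]} Marde\v{s}i\'c, P. {\it An explicit bound for the multiplicity of zeros of generic Abelian integrals}, Nonlinearity 4 (1991), p. 845--852.

\item{[P.26]} {\it A polynomial bound for the zeros of Abelian integrals}, arXiv:2612.22725.

\item{[Pe.86]} Petrov, G. S. {\it Elliptic integrals and their nonoscillation}, Funct. Anal. Appl. 20 (1986), p. 37--40.

\item{[R.86]} Roussarie, R. {\it On the number of limit cycles which appear by perturbation of separatrix loop of planar vector fields}, Bol. Soc. Brasil. Mat. 17 (1986), p. 67--101.

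\item{[RY.96]} Roitman, M. and Yakovenko, S. {\it On the number of zeros of analytic functions in a neighborhood of a Fuchsian singular point with real spectrum}, Math. Res. Lett. 3 (1996), p. 359--371.

\item{[S.80]} Scherk, J. {\it On the monodromy theorem for isolated hypersurface singularities}, Invent. Math. 58 (1980), p. 289--301.

\item{[V.84]} Varchenko, A. N. {\it Estimate of the number of zeros of an Abelian integral depending on a parameter and limit cycles}, Funct. Anal. Appl. 18 (1984), p. 98--108.

\item{[Vo.76]} Voorhoeve, M. {\it On the oscillation of exponential polynomials}, Math. Z. 151 (1976), p. 277--294.
\end{itemize}

\end{document}
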